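\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand\I{\iota}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\re{Re}

\title[Ambiguities and linear recovery for the phaseless periodic STFT]{All ambiguities, and signal recovery by linear algebra, for the phaseless periodic Gaussian short-time Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

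\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a signal $x\in\C^N$ from the magnitudes of its periodic short-time Fourier transform (STFT) on a time-frequency lattice with $M$ points. For a Gaussian window and any lattice with $M>4N$, we determine all pairs of signals with the same measurements: they differ by conjugating the coefficients of a theta series of small order on the dual lattice. The constant four is optimal. We also give a polynomial-time algorithm, consisting of three linear systems, which recovers a generic signal from a square lattice of $4N+O(\sqrt N)$ points and every signal from a suitable lattice of $8N+12$ points. Finally, for a generic window of full length and a step $L\le N/5$, we show that the signals which cannot be recovered form a set of real dimension at most $4L+2$, whatever the value of $N$.
\end{abstract}

\section{Introduction}
Let $x\in\C^N$, extended periodically to $\Z$. Its periodic STFT, with a periodic window $w\in\C^N$ and a step $L$ dividing $N$, is
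\begin{equation}\label{eq.stft}
Y_{m,r}(x,w)=\sum_{n=0}^{N-1}x[n]w[rL-n]e^{-2\pi\I nm/N},\qquad 0\le m<N,\quad 0\le r<R=N/L.
\end{equation}
The classical window is the Gaussian $g(t)=e^{\pi\I\tau t^2/N}$ with $\im\tau>0$, where $\re\tau$ allows for a chirp. For this window we may use real times and frequencies:
\begin{equation}\label{eq.gabor}
Y_x(t,\xi)=\sum_{n\in\Z}x[n]g(t-n)e^{-2\pi\I n\xi/N}.
\end{equation}
At integer points, this is \eqref{eq.stft} with $w[n]=\sum_k g(n+kN)$. The magnitude $|Y_x|$ has period $N$ in both variables. A \emph{sampling lattice} is a lattice in $\R^2$ which contains $N\Z\times N\Z$. The index $M$ is the number of measurements. For example, \eqref{eq.stft} uses $L\Z\times\Z$, and $M=RN$.

This paper addresses two questions: which signals are not determined by their phaseless measurements, and how can the others be computed? For the Gaussian window we answer the first question on every lattice with $M>4N$. For the second, we show that on suitable lattices the quadratic measurement equations can be replaced by linear ones, starting at the same redundancy four.

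Section~\ref{sec:main} states the results and Section~\ref{sec:proofs} proves them, with two propositions deferred to the appendices. Throughout, the window is known and the data are exact. We make no claim about the blind problem or about noise; see Section~\ref{sec:questions}.

\medskip
\noindent\textbf{Motivation.}
Phaseless STFT measurements are the basic model of ptychography, in which a probe is scanned over a lattice of positions. Bendory, Cheng and Edidin~\cite{BCE} proved that fewer than $4N$ such measurements determine a generic signal, for a generic window. Their theorem says that the exceptional signals satisfy some polynomial equation, but it does not identify them. They also point out that it provides no algorithm, and give numerical evidence that $O(N)$ measurements should be enough for one.

Exceptional signals cannot be avoided in general. In $L^2(\R)$, lattice samples never determine all signals. This was shown by Alaifari and Wellershoff~\cite{AW} for the Gaussian, and by Grohs and Liehr~\cite{GL,GL2} for every window. The counterexamples are obtained by conjugating the coefficients of a combination of time-frequency shifts. It is natural to ask whether any other mechanism exists. Our first theorem shows that, in the periodic Gaussian model, a suitable form of this one accounts for everything.

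\medskip
\noindent\textbf{The phase retrieval problem.}
A generic frame of $4N-4$ vectors determines every signal in $\C^N$~\cite{CEHV}, and no frame with $4N-O(\log N)$ vectors does, for a suitable implied constant~\cite{HMW}. There are specially designed frames of size $4N-4$ which are injective~\cite{BH}, or which allow an algebraic recovery of generic signals~\cite{PYB}. For STFT measurements, recovery guarantees use the full Gabor frame~\cite{BF}, auxiliary measurements~\cite{PS}, or restrictions on the support or bandwidth of the window or the signal~\cite{JEH,PMVI}. In $L^2(\R)$, uniqueness on lattices is restored by restricting the signals~\cite{GL3} or by using several windows~\cite{GLR,SZ}.

Descriptions of all ambiguities are known when the magnitude is given along curves: on the unit circle for polynomials~\cite{BP}, and on lines for entire functions~\cite{W}. As far as we know, there is no earlier description for arbitrary signals on a two-dimensional lattice. Nor do we know an earlier polynomial-time algorithm for Gaussian lattice measurements at redundancy close to four.

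Our tools have established sources. The link between \eqref{eq.gabor} and theta functions is classical; see~\cite{ABHLS}. The proof of the first theorem uses the vector bundle method of Lazarsfeld~\cite{Laz}, Reider~\cite{Reider} and Donagi--Morrison~\cite{DM} for pencils on curves in a surface. The algorithm is modeled on decoding by error-locating pairs~\cite{Pel}. What is new is that the phase retrieval problem lives on an abelian surface, where these methods apply.

\section{Main results}\label{sec:main}
Put $\Omega=\Z+\tau\Z$ and $\rho=\pi/\im\tau$, and use the coordinate $z=(\xi+\tau t)/N$. A sampling lattice becomes a lattice $\Lambda\supset\Omega$ in $\C$, and $\Gamma=\Lambda/\Omega$ has order $M$. Let $\nu$ be the exponent of the group $\Gamma$. Expanding the square in \eqref{eq.gabor} gives
\begin{equation}\label{eq.F}
|Y_x(t,\xi)|=|F_x(z)|e^{-N\rho|z|^2/2},\qquad
F_x(z)=e^{N\rho z^2/2}\sum_{n\in\Z}x[n]e^{\pi\I\tau n^2/N-2\pi\I nz}.
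\end{equation}
For $x\ne0$, the entire function $F_x$ has $N$ zeros modulo $\Omega$. The dual lattice is
\[
\Lambda^*=\{a\in\C:\ \im(a\lambda)\in\pi\Z\ \text{ for all }\lambda\in\Lambda\}.
\]
Thus $e^{az}$ is real on $\Lambda$ when $a\in\Lambda^*$.

\begin{definition}
A \emph{dual theta series} is an everywhere absolutely convergent series $H(z)=\sum_{a\in\Lambda^*}c_ae^{az}$, not identically zero, such that
\begin{equation}\label{eq.rec}
c_{a+a_\omega}=\kappa_\omega e^{a\omega}c_a\qquad(a\in\Lambda^*,\ \omega=1,\tau)
\end{equation}
for some $a_\omega\in\Lambda^*$ and some nonzero real numbers $\kappa_\omega$. Then $H(z+\omega)=\kappa_\omega^{-1}e^{-a_\omega z}H(z)$. The \emph{order} of $H$ is its number of zeros modulo $\Omega$. Its \emph{conjugate} is $H^\sharp(z)=\sum\overline{c_a}e^{az}$.
\end{definition}

The coefficients of $H^\sharp$ also satisfy \eqref{eq.rec}, and $H^\sharp=\overline H$ on $\Lambda$. Hence, if $H$ divides $F_x$, then $F_xH^\sharp/H$ is the transform of a signal with the same measurements as $x$. Our first result is the converse.

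\begin{theorem}[All ambiguities]\label{thm.amb}
Let $\im\tau>0$, let $\Lambda$ be any sampling lattice with $M>4N$, and set
\[
d_*=\tfrac12\big(M-\sqrt{M^2-4MN}\big)<2N.
\]
Two non-proportional signals $x,x'\in\C^N$ have the same phaseless measurements if and only if there is a dual theta series $H$ of order at most $d_*$ such that
\begin{equation}\label{eq.flip}
F_x\,H^\sharp=F_{x'}\,H,
\end{equation}
and $|F_x|=|F_{x'}|$ at those points of $\Lambda$, if any, where $H$ vanishes.
\end{theorem}

In other words, after common zeros of $H$ and $H^\sharp$ are cancelled, $x'$ is obtained from $x$ by exchanging the zeros of $H$ for those of $H^\sharp$. This is the lattice analogue of zero flipping in Fourier phase retrieval.

The force of the theorem lies in the bound on the order. By Lemma~\ref{lem.size}, either the coefficients of $H$ are supported on a line, as in~\cite{AW,GL}, or \eqref{eq.rec} leaves at most $d_*^2/M=d_*-N$ of them free. This number is about $N^2/M$ when the redundancy is large.

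Call $\tau$ \emph{non-resonant} if $1,\re\tau,|\tau|^2$ are linearly independent over $\mathbb Q$. An example is $\tau=\sqrt2+\pi\I$.

\begin{remark}
For non-resonant $\tau$, the order of $H$ is a multiple of $\nu$ (Lemma~\ref{lem.size}). For the measurements \eqref{eq.stft} with $R\ge5$ we have $\nu=N$, so $H$ has order $N$ and only $L$ free coefficients. If $M>4N$ and $\nu\ge2N$, for instance if $\Gamma$ is cyclic, then every signal is determined up to a global phase.
\end{remark}

\begin{remark}
The constant four cannot be lowered. Let $s$ be the binary digit sum of $N-1$. By~\cite{HMW}, no frame of $M=4N-4-2s$ vectors determines all signals. Take $N$ large, $\tau$ non-resonant and $\Gamma$ cyclic of this order. Then ambiguous pairs exist, but no dual theta series has order strictly between $0$ and $2N$.
\end{remark}

The second result concerns computation. By \emph{linear recovery} we mean the algorithm of Section~\ref{sec.algorithm}. It solves three linear systems, whose coefficients are formed from the data and from values of fixed theta functions, and it uses a number of arithmetic operations polynomial in $M$. A signal or window is \emph{generic} if it lies outside the zero set of some fixed nonzero polynomial in its real and imaginary parts.

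\begin{theorem}[Recovery by linear algebra]\label{thm.alg}\leavevmode
\begin{enumerate}
\item[(a)] Let $N\ge5$ and $\im\tau>0$. Suppose that some multiple $d$ of $\nu$ satisfies
\[
3\nu\le d<M,\qquad d^2\ge M(N+3),\qquad (M-d)^2\ge M(N+1).
\]
Then linear recovery returns a generic signal, up to a global phase.
\item[(b)] Let $\tau$ be non-resonant. If $M/\nu$ is even, $\nu\ge2N+2$ and $M\ge8N+10$, then linear recovery with $d=M/2$ returns every nonzero signal, up to a global phase.
\end{enumerate}
\end{theorem}

Part (a) applies, with $d=M/2$, to the square lattice $(N/m)\Z^2$ whenever $m$ is even and
\[
M=m^2\ge4N+12.
\]
So $4N+O(\sqrt N)$ measurements suffice for every $N\ge 5$. It also applies to \eqref{eq.stft} with the periodized Gaussian whenever $R\ge6$, with $d=\lceil R/2\rceil N$. Part (b) applies to $\Gamma\cong\Z_{4N+6}\times\Z_2$, for which $M=8N+12$.

The last result passes from the Gaussian to generic windows.

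\begin{theorem}[Generic window]\label{thm.generic}
Let $R=N/L\ge5$. For a generic window $w\in\C^N$, the signals which are not determined up to a global phase by the magnitudes of \eqref{eq.stft} form a set of real dimension at most $4L+2$. If $L\ge2$, this dimension is at least $2L$.
\end{theorem}

A generic uniqueness theorem only bounds this dimension by $2N-1$. Theorem~\ref{thm.generic} determines it up to a factor of about two.

All three proofs start from one observation. The function $F_x$ lives on the elliptic curve $\C/\Omega$, and $\overline{F_x}$ lives on the conjugate curve. These two curves sit in an abelian surface, where they meet exactly in the $M$ sampling points. An ambiguity is a meromorphic function of low degree on their union. The inequality $M>4N$ is Bogomolov's instability condition, and it forces this function to extend to the surface. The algorithm uses theta functions on the surface as locators for the zeros of $F_x$.

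\section{Proofs}\label{sec:proofs}
\subsection{Preliminaries}
\subsubsection{Theta functions}
For $n\ge1$ and signs $\epsilon=(\epsilon_1,\epsilon_\tau)$, let $\Theta_n^\epsilon$ be the space of entire functions with
\[
f(z+\omega)=\epsilon_\omega e^{n\rho\bar\omega(z+\omega/2)}f(z),\qquad\omega=1,\tau.
\]
We omit $\epsilon$ when both signs are positive. This space has dimension $n$, and its nonzero elements have $n$ zeros modulo $\Omega$. Under multiplication, the indices $n$ add and the signs multiply. The map $x\mapsto F_x$ is an isomorphism $\C^N\to\Theta_N$.

We shall use the following fact for non-resonant $\tau$:
\begin{equation}\label{eq.nonres}
\text{if }\im(\beta\omega\omega')\in\Z\text{ for all }\omega,\omega'\in\Omega,\text{ then }\beta=0.
\end{equation}
Indeed, the integers $k_j=\im(\beta\tau^j)$, $j=0,1,2$, satisfy $k_2-2k_1\re\tau+k_0|\tau|^2=0$. So they all vanish, and $\beta=0$.

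\begin{lemma}\label{lem.size}
Let $H$ be a dual theta series of order $d$. Either its coefficients are supported on a line, or $\Z a_1+\Z a_\tau$ has index at most $d^2/M$ in $\Lambda^*$. If $\tau$ is non-resonant, then $a_\omega=-d\rho\bar\omega$ and $\nu$ divides $d$.
\end{lemma}
\begin{proof}
Extend $a_\omega$ additively to $\Omega$. By iteration, \eqref{eq.rec} holds for every $\omega\in\Omega$ with some $\kappa_\omega\neq0$. Write $a_\omega=-\alpha\bar\omega-\beta\omega$. The argument principle gives $2\pi\I d=a_\tau-\tau a_1$, so $\alpha=d\rho$.

If $a_\omega=0$ for some $\omega\ne0$, then $\re(a\omega)$ is constant on the support of $c$, which is thus contained in a line. Otherwise $a_1$ and $a_\tau$ are independent. For $c_a\ne0$ we have $\log|c_{a+ka_\omega}|=k^2\re(a_\omega\omega)/2+O(k)$. Convergence forces $\re(a_\omega\omega)\le0$ for all $\omega\in\Omega$, so $|\beta|\le\alpha$. Since $\Lambda^*$ has covolume $\pi^2M/\im\tau$, the index is $(\alpha^2-|\beta|^2)/(\rho^2M)\le d^2/M$.

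Both $\im(a_\omega\omega')$ and $\im(d\rho\bar\omega\omega')$ lie in $\pi\Z$ for $\omega,\omega'\in\Omega$. If $\tau$ is non-resonant, \eqref{eq.nonres} gives $\beta=0$. The condition $d\rho\bar\Omega\subset\Lambda^*$ then says that $d\Lambda\subset\Omega$.
\end{proof}

\subsubsection{The surface}
Use coordinates $(z,u)$ on $\C^2$, and define
\[
\Pi_0=\{(\lambda,-\bar\lambda):\lambda\in\Lambda\},\qquad \Pi=\Pi_0+(\Omega\times0),\qquad X=\C^2/\Pi.
\]
The lattice $\Pi$ contains $\Omega\times\bar\Omega$ with quotient $\Gamma$, so $X$ is an abelian surface. The two coordinate axes give embedded elliptic curves $E_1=\C/\Omega$ and $E_2=\C/\bar\Omega$. They meet transversally, exactly in the $M$ points $(\lambda,0)\equiv(0,\bar\lambda)$, $\lambda\in\Gamma$. With $C=E_1+E_2$,
\[
E_1^2=E_2^2=0,\qquad E_1\cdot E_2=M,\qquad C^2=2M.
\]
The antiholomorphic involution $\sigma(z,u)=(\bar u,\bar z)$ exchanges $E_1$ and $E_2$, and acts as $-1$ on $\Pi_0$. We write $f^\sigma=\overline{f\circ\sigma}$.

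A basis of $\Pi_0$ is a complex basis of $\C^2$, so $\C^2/\Pi_0\cong(\C^*)^2$. The characters of this group are
\[
\chi_a(z,u)=e^{az+\bar au},\qquad a\in\Lambda^*,
\]
and $\chi_a^\sigma=\chi_a$. Every $\Pi_0$-periodic entire function has a Laurent expansion $\tilde H=\sum c_a\chi_a$. With $H$ and $H^\sharp$ formed from the same coefficients,
\begin{equation}\label{eq.restrict}
\tilde H(z,0)=H(z),\qquad \tilde H^\sigma(z,0)=H^\sharp(z),\qquad \tilde H(0,u)=\overline{H^\sharp(\bar u)}.
\end{equation}

\subsubsection{Results from algebraic geometry}
We use the following standard facts about abelian surfaces~\cite{BL}. The canonical bundle is trivial and effective divisors are nef. The divisor $C$ is ample. An ample line bundle $\cL$ has $h^0(\cL)=\cL^2/2$. The line bundles in a numerical class form a two-dimensional family. A line bundle numerically equivalent to $j\ge3$ times an ample one is very ample (Lefschetz).

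Every effective divisor on $X$ is the divisor of a \emph{theta function}: an entire function on $\C^2$ with $\theta(v+p)=e^{l_p(v)+b_p}\theta(v)$ for $p\in\Pi$, where $l_p$ is linear. Up to a fixed sign, its Chern class is the integer-valued alternating form
\[
\eta(p,p')=\big(l_p(p')-l_{p'}(p)\big)/2\pi\I,
\]
which is the imaginary part of a Hermitian form. A theta function without zeros is the exponential of a polynomial of degree at most two.

The Hodge index theorem gives, for every divisor $D$,
\begin{equation}\label{eq.hodge}
D^2\le 2(D\cdot E_1)(D\cdot E_2)/M.
\end{equation}
Since $E_2$ is nef and $E_1\cdot E_2=M$,
\begin{equation}\label{eq.inj}
\text{if }\cL\cdot E_2<M,\text{ then no nonzero section of }\cL\text{ vanishes on }E_1,
\end{equation}
and likewise with $E_1$ and $E_2$ exchanged. Finally, we need two theorems, which we state for $X$.

\smallskip
\noindent\emph{Bogomolov's theorem} (see \cite{Reider,LazLec}). If a rank two vector bundle $\cF$ has $c_1^2>4c_2$, then there is an exact sequence $0\to\cO(D_1)\to\cF\to\mathcal I_W(D_2)\to0$, where $W$ is a finite subscheme, $(D_1-D_2)^2>0$, and $D_1-D_2$ has positive intersection with every ample divisor.

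\smallskip
\noindent\emph{The Beltrametti--Sommese theorem} \cite{BS}. Let $\cL$ be nef with $\cL^2\ge4k+5$. Either every subscheme of length at most $k+1$ imposes independent conditions on $H^0(\cL)$, or there is a nonzero effective divisor $D$ with $\cL\cdot D-k-1\le D^2<\cL\cdot D/2<k+1$.

\begin{lemma}\label{lem.NS}
Let $\tau$ be non-resonant and let $D$ be a divisor on $X$. The degrees $\delta_j=D\cdot E_j$ are multiples of $\nu$, they are congruent modulo $M$, and they determine the numerical class of $D$.
\end{lemma}
\begin{proof}
The Chern class has the form
\[
\eta\big((z,u),(z',u')\big)=\frac{\delta_1\im(\bar zz')+\delta_2\im(\bar uu')}{\im\tau}+\im(\beta\bar zu'+\bar\beta\bar uz').
\]
Integrality on the pairs $(\omega,0),(0,\bar\omega')$ gives $\beta=0$, by \eqref{eq.nonres}. Pairing $\Pi_0$ with $\Omega\times0$ and with $0\times\bar\Omega$ gives $\delta_j\Lambda\subset\Omega$. On a basis of $\Pi_0$, the form takes the value $\pm(\delta_1-\delta_2)/M$.
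\end{proof}

\subsection{Proof of Theorem~\ref{thm.amb}}
If \eqref{eq.flip} holds, then $|F_x|=|F_{x'}|$ at every point of $\Lambda$ where $H\ne0$, because $|H|=|H^\sharp|$ on $\Lambda$. This proves one direction. The other rests on the following proposition, which is proved in Appendix~\ref{app.ext}.

\begin{proposition}\label{prop.ext}
Let $M>4N$. Let $F_1,F_2\in\Theta_N$ be linearly independent, and let $G_1,G_2$ be linearly independent functions of the form $\overline{F(\bar u)}$ with $F\in\Theta_N$. Suppose that
\begin{equation}\label{eq.cross}
F_1(\lambda)G_2(\bar\lambda)=F_2(\lambda)G_1(\bar\lambda)\qquad(\lambda\in\Lambda).
\end{equation}
Let $n_1,n_2$ be the degrees of the maps $\varphi=F_1/F_2:E_1\to\PP^1$ and $\psi=G_1/G_2:E_2\to\PP^1$, and let $T=\{\lambda\in\Gamma:\varphi(\lambda)\ne\psi(\bar\lambda)\}$.

Then there is a line bundle $\cO(\Delta)$ on $X$ with two sections $P_1,P_2$, having no common component, such that $P_1/P_2$ restricts to $\varphi$ on $E_1$ and to $\psi$ on $E_2$. The degrees $d_j=\Delta\cdot E_j$ satisfy $0<d_j<M/2$ and
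\begin{equation}\label{eq.num}
d_1+d_2-\Delta^2\le n_1+n_2+|T|\le2N.
\end{equation}
\end{proposition}

\subsubsection{Step 1. Extending the ratio to the surface}
Suppose that $x$ and $x'$ are non-proportional and have the same measurements. Apply the proposition to
\[
F_1=F_x,\qquad F_2=F_{x'},\qquad G_1(u)=\overline{F_{x'}(\bar u)},\qquad G_2(u)=\overline{F_x(\bar u)},
\]
and put $\Phi=P_1/P_2$. Then $\Phi\Phi^\sigma=1$ on both $E_1$ and $E_2$. So the section $P_1P_1^\sigma-P_2P_2^\sigma$ of $\cO(\Delta+\sigma\Delta)$ vanishes on $C$. Since
\[
(\Delta+\sigma\Delta-C)\cdot C=2(d_1+d_2)-2M<0,
\]
this section is zero. Hence $\Phi\Phi^\sigma=1$ on $X$.

Take $\Delta$ to be the zero divisor of $\Phi$. The polar divisor is then $\sigma\Delta$, so $\Delta$ and $\sigma\Delta$ are linearly equivalent. In particular $d_1=d_2=:d$. By \eqref{eq.hodge} and \eqref{eq.num}, $d-d^2/M\le N$. Since $d<M/2$, this gives $d\le d_*$.

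\subsubsection{Step 2. Expanding the extension}
Let $\theta$ be a theta function with divisor $\Delta$, and let $\eta$ be its alternating form. As $\sigma$ is antiholomorphic, the form of $\sigma\Delta$ is $-\sigma^*\eta$. Thus $\eta=-\sigma^*\eta$. Since $\sigma=-1$ on $\Pi_0$, the form $\eta$ vanishes on $\Pi_0\times\Pi_0$.

Let $p_1,p_2$ be a basis of $\Pi_0$. We have just shown that $l_{p_1}(p_2)=l_{p_2}(p_1)$. Therefore there is a quadratic polynomial $q$ on $\C^2$ with $q(v+p_j)-q(v)=l_{p_j}(v)+b_{p_j}$ for $j=1,2$. Replacing $\theta$ by $e^{-q}\theta$, we may assume that $\theta$ is $\Pi_0$-periodic.

Now $\Phi\theta^\sigma/\theta$ is a $\Pi_0$-periodic theta function without zeros, so it equals $c\chi_a$ for some constant $c$ and some $a\in\Lambda^*$. From $\Phi\Phi^\sigma=1$ we get $|c|^2\chi_a^2=1$, so $a=0$ and $|c|=1$. Setting $\tilde H=c^{1/2}\theta$, we obtain
\begin{equation}\label{eq.Phi}
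\Phi=\tilde H/\tilde H^\sigma,\qquad \tilde H=\sum_{a\in\Lambda^*}c_a\chi_a.
\end{equation}

For $\omega\in\{1,\tau\}$, the quotient $\tilde H(z+\omega,u)/\tilde H(z,u)$ is $\Pi_0$-periodic and is the exponential of an affine function. So it equals $\kappa_\omega^{-1}\chi_{-a_\omega}$ for some $\kappa_\omega\in\C^*$ and $a_\omega\in\Lambda^*$. Comparing coefficients gives \eqref{eq.rec}. Because $e^{a\omega}$ is real, the coefficients of $\tilde H^\sigma$ satisfy the same relation with $\overline{\kappa_\omega}$. Since $\Phi$ is $\Pi$-periodic, $\kappa_\omega$ is real.

Thus $H(z)=\tilde H(z,0)$ is a dual theta series of order $\Delta\cdot E_1=d$. Restricting \eqref{eq.Phi} to $E_1$ gives \eqref{eq.flip}. The condition at the zeros of $H$ holds by hypothesis.\qed

\subsection{Proof of Theorem~\ref{thm.alg}}
\subsubsection{The algorithm}\label{sec.algorithm}
Write $F=F_x\neq0$. By \eqref{eq.F}, the data give $y(\lambda)=|F(\lambda)|^2$, where $\lambda$ runs over a fixed set of representatives of $\Gamma$. Let $d$ be as in the theorem. In both cases $\nu$ divides $d$ and $N<d<M$.
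\begin{enumerate}
\item Find all pairs $(A,B)\in\Theta_{d-N}\times\Theta_{d+N}$ such that
\begin{equation}\label{eq.key}
A(\lambda)\,y(\lambda)=\overline{B(\lambda)}\qquad(\lambda\in\Gamma).
\end{equation}
Let $B_1,\dots,B_r$ be a basis of the space of functions $B$ that occur.
\item Find $U_1,\dots,U_r\in\Theta_d$, not all zero, which vanish wherever $y(\lambda)=0$ and satisfy $B_1U_i=B_iU_1$ for all $i$.
\item Find $F^\circ\in\Theta_N$ with $U_1F^\circ=B_1$. Scale it to match one nonzero measurement, and return the corresponding signal.
\end{enumerate}
System \eqref{eq.key} is linear in the coefficients of $A$ and the conjugated coefficients of $B$. An identity in $\Theta_n$ can be tested at $n+1$ fixed points, distinct modulo $\Omega$. So each step is a linear system of polynomial size.

\subsubsection{The locator spaces}
Let $n<M$ be a positive multiple of $\nu$. Then $a_\omega=-n\rho\bar\omega$ belongs to $\Lambda^*$. Let $\cA_n^\epsilon$ be the space of series satisfying \eqref{eq.rec} with these $a_\omega$ and with $\kappa_\omega=\epsilon_\omega e^{-n\rho|\omega|^2/2}$. Explicitly,
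\[
c_a=b_ae^{-|a|^2/(2n\rho)},\qquad b_{a+a_\omega}=\epsilon_\omega e^{\I\im(a\omega)}b_a.
\]
The two recurrences are compatible, since $\im(a_\tau)-\im(a_1\tau)=2\pi n$. Their solutions form a space of dimension $[\Lambda^*:\Z a_1+\Z a_\tau]=n^2/M$.

The corresponding series $\tilde H=\sum c_a\chi_a$ are exactly the sections of a line bundle $\cL_n^\epsilon$ on $X$. Its multipliers have $l_p(z,u)=n\rho(\bar\omega z+\omega u)$ both for $p=(\omega,0)$ and for $p=(0,\bar\omega)$. Hence its alternating form has no mixed term, and its degrees on $E_1$ and $E_2$ equal $n$. So $\cL_n^\epsilon$ is numerically $(n/M)C$.

By \eqref{eq.inj}, restriction to $E_1$ is injective. We conclude that
\[
H^0(X,\cL_n^\epsilon)\cong\cA_n^\epsilon\subset\Theta_n^\epsilon,\qquad\dim\cA_n^\epsilon=n^2/M,
\]
and $\cA_n^\epsilon$ is stable under $\sharp$.

Let $S$ be the modified Weierstrass sigma function of $\Lambda$. It is entire, has simple zeros exactly on $\Lambda$, and satisfies $S'(0)=1$ and
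\[
S(z+\lambda)=\pm e^{M\rho\bar\lambda(z+\lambda/2)}S(z)\qquad(\lambda\in\Lambda).
\]
In particular $S'(\lambda)$ is real. From now on, $\epsilon$ denotes the signs for which $S\in\Theta_M^\epsilon$.

\subsubsection{Correctness under two conditions}
Let $Z$ be the zero divisor of $F$ on $E_1$. Consider the following conditions.
\begin{enumerate}
\item[(I)] $Z$ imposes $N$ independent conditions on $\cA^\epsilon_{M-d}$.
\item[(II)] As $H$ runs over the elements of $\cA_d$ divisible by $F$, the common zeros of the functions $H^\sharp$ are exactly the points $\lambda\in\Gamma$ with $y(\lambda)=0$, each with multiplicity one.
\end{enumerate}

\begin{proposition}\label{prop.correct}
Under \textup{(I)} and \textup{(II)}, linear recovery returns $x$ up to a global phase.
\end{proposition}
\begin{proof}
Suppose that $H\in\cA_d$ is divisible by $F$. Then
\begin{equation}\label{eq.structured}
A=H/F,\qquad B=H^\sharp F
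\end{equation}
solves \eqref{eq.key}, because $Ay=H\overline F=\overline{H^\sharp F}$ on $\Lambda$.

We claim that, for every solution $(A,B)$, the function $B/F$ is entire and vanishes wherever $y(\lambda)=0$. Let $J\in\cA^\epsilon_{M-d}$. The function $AFJ/S$ is elliptic, so the residue theorem gives
\[
\sum_{\lambda\in\Gamma,\ F(\lambda)\ne0}\frac{A(\lambda)F(\lambda)J(\lambda)}{S'(\lambda)}=0.
\]
At the points of this sum, \eqref{eq.key} says that $\overline{AF}=B/F$. Conjugating the sum, we obtain
\[
\sum_{\lambda\in\Gamma,\ F(\lambda)\ne0}\frac{B(\lambda)J^\sharp(\lambda)}{F(\lambda)S'(\lambda)}=0.
\]
This is the sum of the residues of the elliptic function $BJ^\sharp/(FS)$ away from $Z$. So its residues on $Z$ also add up to zero:
\begin{equation}\label{eq.res}
\sum_{\zeta\in Z}\operatorname{Res}_\zeta\Big(J^\sharp\,\frac{B}{FS}\Big)=0.
\end{equation}
If $F(\lambda)=0$ with $\lambda\in\Gamma$, then $B(\lambda)=0$ by \eqref{eq.key}. Hence $B/S$ is holomorphic near $Z$, and the poles of $B/(FS)$ there are bounded by $Z$. By (I), the jets of $J^\sharp$ along $Z$ can be chosen freely. So \eqref{eq.res} forces $B/(FS)$ to be holomorphic near $Z$. This proves the claim.

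It follows that $U_i^0=B_i/F$ solves step (2). Any other solution has the form $U_i=fU_i^0$ with $f$ elliptic. By \eqref{eq.structured}, the span of the $U_i^0$ contains every $H^\sharp$ in (II). Each product $fH^\sharp$ is therefore entire and vanishes wherever $y(\lambda)=0$. By (II), $f$ has no poles, so it is constant. Step (3) thus returns a multiple of $F$, and one nonzero measurement fixes its modulus.
\end{proof}

\subsubsection{Verifying the conditions}
Part (a) now follows from the next proposition, proved in Appendix~\ref{app.gen}.

\begin{proposition}\label{prop.gen}
Under the hypotheses of Theorem~\ref{thm.alg}(a), conditions \textup{(I)} and \textup{(II)} hold for a generic signal.
\end{proposition}

For part (b), let $\cL$ be either $\cL_{M/2}$ or $\cL^\epsilon_{M/2}$. Then $\cL^2=M/2\ge4N+5$. Let $D$ be a nonzero effective divisor, with degrees $\delta_1,\delta_2\geq0$. These are not both zero, since $C$ is ample. By Lemma~\ref{lem.NS},
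\[
\cL\cdot D=(\delta_1+\delta_2)/2\ge\min(\nu,M/2)\ge2N+2.
\]
By the Beltrametti--Sommese theorem, every subscheme of length at most $N+1$ imposes independent conditions on $H^0(\cL)$. This gives (I).

For (II), recall from \eqref{eq.restrict} that the zeros of $H^\sharp$ correspond to those of $\tilde H$ on $E_2$. If $v\in E_2$ is not in $Z$, some section vanishes on $Z$ but not at $v$. If $v\in Z$, then $v=(\lambda,0)$ with $y(\lambda)=0$, and every section vanishing on $Z$ vanishes at $v$. In this case the union of $Z$ with the tangent vector of $E_2$ at $v$ has length $N+1$, by transversality. So some section vanishes on $Z$ and has a simple zero on $E_2$ at $v$. This gives (II).\qed

\subsection{Proof of Theorem~\ref{thm.generic}}
Here $\Gamma\cong\Z_R\times\Z_N$, so $M=RN>4N$, $\nu=N$ and $N^2/M=L$. For $w,w'\in\C^N$, let $\mathcal K(w,w')$ be the projective variety of nonzero $N\times N$ matrices $Q$ of rank at most two such that
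\[
\sum_{n,n'}Q[n,n']\,w[rL-n]\,w'[rL-n']\,e^{-2\pi\I(n-n')m/N}=0\qquad\text{for all }m,r.
\]
Two signals have the same measurements exactly when $xx^*-x'x'^*$ is zero or lies in $\mathcal K(w,\bar w)$.

\subsubsection{Step 1. The Gaussian window}
Let $w$ be the periodized Gaussian with a non-resonant $\tau$. We show that $\dim_\C\mathcal K(w,\bar w)\le4L-2$.

By \eqref{eq.F}, a matrix in $\mathcal K(w,\bar w)$ corresponds to a function $F_1(z)G_2(u)-F_2(z)G_1(u)$ satisfying \eqref{eq.cross}. It cannot have rank one, since a product $F(\lambda)G(\bar\lambda)$ has at most $2N<M$ zeros on $\Gamma$. So Proposition~\ref{prop.ext} applies.

By Lemma~\ref{lem.NS}, $d_1$ and $d_2$ are multiples of $N$ and are congruent modulo $M$. Both lie between $0$ and $M/2$, so they are equal. By \eqref{eq.hodge} and \eqref{eq.num}, they are less than $2N$. Hence $d_1=d_2=N$, and $\Delta$ is numerically $(N/M)C$. Thus $\Delta^2=2L$ and $h^0(\Delta)=L$. If $L=1$ there is no pencil, and $\mathcal K(w,\bar w)$ is empty. Otherwise, the line bundle and the pencil $\langle P_1,P_2\rangle$ depend on $2+(2L-4)$ parameters.

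Fix the line bundle and the pencil. They determine $n_1$, $n_2$ and $T$. The matrix $Q$ is then determined up to scale by two divisors: the common zeros of $F_1,F_2$ and the common zeros of $G_1,G_2$. Their degrees are $N-n_1$ and $N-n_2$. By \eqref{eq.cross}, each point of $T$ lies in one of them. So, by \eqref{eq.num}, they depend on at most
\[
2N-n_1-n_2-|T|\le2N-(2N-\Delta^2)=2L
\]
parameters. The total is at most $4L-2$.

\subsubsection{Step 2. Generic windows}
The dimension of the fibers of a projective morphism is upper semicontinuous. Hence $\dim\mathcal K(w,w')\le4L-2$ on a nonempty Zariski open set of pairs $(w,w')$. This set contains $(w,\bar w)$ for generic $w$.

For such $w$, the Hermitian matrices in the affine cone over $\mathcal K(w,\bar w)$ form a set of real dimension at most $4L-1$. Given a nonzero $Q$, the vectors $x$ with $Q=xx^*-x'x'^*$ for some $x'$ lie in the range of $Q$. If $Q$ has rank two, they also satisfy $x^*Q^{-1}x=1$, where $Q$ is inverted on its range. In either case they form a set of real dimension at most three. This gives the bound $4L+2$.

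For the lower bound we use the periodic form of the construction of~\cite{GL}. Let $p$ be an $L$-periodic sequence, and put
\[
x[n]=p[n]\,\overline{w[n]},\qquad x'[n]=\overline{p[-n]}\;\overline{w[n]}.
\]
The substitution $n\mapsto rL-n$ in \eqref{eq.stft} shows that $|Y_{m,r}(x,w)|=|Y_{m,r}(x',w)|$. If $L\ge2$ and $w$ has no zero entry, then $x$ and $x'$ are non-proportional for generic $p\in\C^L$. These signals form a set of real dimension $2L$.\qed

\section{Further questions}\label{sec:questions}
The results above leave several problems open. Theorem~\ref{thm.generic} suggests that, for a generic window, the examples at the end of its proof and their time-frequency variants may be the only ambiguities. Our degeneration bounds the dimension but does not prove this. It also requires windows of full length, whereas probes in ptychography are usually short and often unknown.

Linear recovery is an exact algorithm, and we have not estimated the condition numbers of its three systems. Finally, our proofs use the compactness of $X$. For signals in $L^2(\R)$, the surface $X$ is replaced by $(\C^*)^2$, and we do not claim an analogue of Theorem~\ref{thm.amb} there.

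\appendix
\section{Proof of Proposition~\ref{prop.ext}}\label{app.ext}
The pair $(F_1,F_2)$ has $N-n_1$ common zeros, and $(G_1,G_2)$ has $N-n_2$. By \eqref{eq.cross}, each point of $T$ is a common zero of one of these pairs. Hence
\[
c:=n_1+n_2+|T|\le2N.
\]

Remove the common zeros. This gives generating sections $f_1,f_2$ of $\varphi^*\cO(1)$ on $E_1$, and generating sections $g_1,g_2$ of $\psi^*\cO(1)$ on $E_2$. Consider the map of sheaves on $X$
\[
\cO_X^2\longrightarrow\varphi^*\cO(1)\oplus\psi^*\cO(1),\qquad
(P_1,P_2)\longmapsto\big(P_1f_2-P_2f_1,\ P_1g_2-P_2g_1\big).
\]
Let $\cF$ be its kernel and $\mathcal Q$ its image.

The map is surjective away from $E_1\cap E_2$. At a point of $T$, the two linear forms are independent, so it is surjective by Nakayama's lemma. At each of the other $M-|T|$ intersection points, the two forms are proportional. There the image consists of the pairs of sections whose values agree under the resulting identification, and it has colength one. As $E_1$ and $E_2$ have genus one,
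\[
\chi(\mathcal Q)=n_1+n_2-(M-|T|)=c-M.
\]

The sheaf $\mathcal Q$ has no nonzero subsheaf with finite support. Since $X$ is a smooth surface, $\cF$ is therefore a vector bundle of rank two, and $c_1(\cF)=-C$. Riemann--Roch gives $\chi(\cF)=M-c_2(\cF)$, while $\chi(\cF)=-\chi(\mathcal Q)=M-c$. Thus $c_2(\cF)=c$, and
\[
c_1(\cF)^2-4c_2(\cF)\ge2M-8N>0.
\]

Bogomolov's theorem gives an exact sequence
\begin{equation}\label{eq.bog}
0\to\cO(-\Delta)\to\cF\to\mathcal I_W(\Delta-C)\to0,
\end{equation}
where $C-2\Delta$ has positive square and positive intersection with ample divisors. By the Hodge index theorem, such a class has positive intersection with the nonzero nef classes $E_1$ and $E_2$. So $M-2d_j>0$. Computing $c_2$ from \eqref{eq.bog},
\[
c=\Delta\cdot(C-\Delta)+\operatorname{length}W\ge d_1+d_2-\Delta^2.
\]
This proves \eqref{eq.num}.

The inclusion $\cO(-\Delta)\to\cF\subset\cO_X^2$ is a nonzero pair $(P_1,P_2)$ of sections of $\cO(\Delta)$. By \eqref{eq.inj}, this pair does not vanish identically on $E_1$ or on $E_2$. By the definition of $\cF$, its ratio restricts to $\varphi$ and $\psi$. These maps are nonconstant, so $d_j\ge n_j>0$.

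Suppose finally that $P_1$ and $P_2$ had a common component. It would differ from $E_1$ and $E_2$, so dividing by its equation would preserve the conditions defining $\cF$. The map $\cO(-\Delta)\to\cF$ would then vanish along a curve, which contradicts the finiteness of $W$.\qed

\section{Proof of Proposition~\ref{prop.gen}}\label{app.gen}
We may restrict to signals for which $F$ has simple zeros $\zeta_1,\dots,\zeta_N$, none of them in $\Lambda$. The signals for which (I) or (II) fails form a constructible subset of $\PP(\Theta_N)$. It is therefore enough to show that neither condition fails on a whole open ball. We shrink such a ball freely.

By Abel's theorem, the only constraint on the zeros is that their sum is fixed modulo $\Omega$. Any $N-1$ of them are thus local coordinates, and the remaining zero has derivative $-1$ with respect to each.

Let $V$ be a space of entire functions of dimension $h$, and let $p(z)\in V^*$ be evaluation at $z$. For $k$ general points $\zeta_i$, the vectors $p(\zeta_i)$ span a space of dimension $\min(k,h)$, and
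\begin{equation}\label{eq.terr}
\dim\operatorname{span}\{p(\zeta_i),p'(\zeta_i):1\le i\le k\}=\min(2k,h).
\end{equation}
This follows by induction on $k$. A nonzero function does not vanish at a general point, and the ratio of two independent functions has nonzero derivative there.

\medskip
\noindent\emph{Condition} (I). Take $V=\cA^\epsilon_{M-d}$, so that $h\ge N+1$. Suppose that $p(\zeta_1),\dots,p(\zeta_N)$ are dependent on a ball. We may assume that any $N-1$ of them are independent. Then
\[
p(\zeta_N)=\sum_{i<N}\alpha_ip(\zeta_i),
\]
with holomorphic, nonzero coefficients $\alpha_i$. Differentiating with respect to $\zeta_i$ shows that each $p'(\zeta_i)$, $i<N$, lies in the span of $p(\zeta_1),\dots,p(\zeta_{N-1})$ and $p'(\zeta_N)$. By \eqref{eq.terr}, $\min(2N-2,h)\le N$, a contradiction.

\medskip
\noindent\emph{Condition} (II). Take $V=\cA_d$, so that $h\ge N+3$. By the preceding argument, we may assume that the $p(\zeta_i)$ are independent. Let $q(u)\in V^*$ be the functional $H\mapsto\tilde H(0,u)$. Since $d\ge3\nu$, the bundle $\cL_d$ is very ample by Lefschetz's theorem. In particular $q(u)\ne0$ for all $u$.

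By \eqref{eq.restrict}, condition (II) fails exactly when some $q(u)$ lies in the span of the $p(\zeta_i)$. Suppose that this happens on a ball. The pairs $(Z,u)$ in question form an algebraic set, so on a smaller ball we can choose $u$ as a holomorphic function of $Z$. Then
\[
q(u)=\sum_{i\in I}\alpha_ip(\zeta_i),
\]
where $I\subset\{1,\dots,N\}$ is nonempty and the $\alpha_i$ are holomorphic and nonzero.

If $|I|=N$, differentiate with respect to $\zeta_1,\dots,\zeta_{N-1}$. Each $p'(\zeta_i)$, $i<N$, lies in the span of $p(\zeta_1),\dots,p(\zeta_N)$, $p'(\zeta_N)$ and $q'(u)$. By \eqref{eq.terr}, $\min(2N-2,h)\le N+2$. This is impossible, since $N\ge5$ and $h\ge N+3$.

If $|I|<N$, choose coordinates which include all $\zeta_i$ with $i\in I$, and differentiate with respect to these. Each $p'(\zeta_i)$, $i\in I$, lies in the span of $q'(u)$ and the $p(\zeta_j)$, $j\in I$. By \eqref{eq.terr}, $\min(2|I|,h)\le|I|+1$, so $I=\{i\}$ is a single index. Then $\cL_d$ does not separate the points $(\zeta_i,0)$ and $(0,u)$ of $X$. These points are distinct because $\zeta_i\notin\Lambda$, and this contradicts very ampleness.\qed

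\end{document}
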